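# The late-time number density of a charged relic

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the late-time annihilation rate of a heavy scalar with abelian or non-abelian charge in a thermal plasma. Calculations with excited bound states have found either freeze-out or an effective cross section that grows faster than $1/T$. We include the repeated interactions of a weakly bound pair with the plasma through the semiclassical kinetic equation. For this equation we prove that $\langle\sigma v\rangle_{\rm eff}\le \mathcal C/(m_XT)$, with $\mathcal C$ independent of the mass, and that the bound is attained as $m_X/T\to\infty$. We obtain $\mathcal C$ in closed form at weak coupling for $U(1)$ with light fermions and for $SU(N)$. We also derive a leading-logarithmic formula for the end of the faster growth. At fixed coupling the yield falls as $1/\ln(m_X/T)$ in all these cases.

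## 1 Introduction

The cosmological constraints on a long-lived charged particle depend on how many such particles survive annihilation. Berger, Covi, Kraml and Palorini [1] computed this number for a scalar charged under $U(1)$ or $SU(N)$, including the Sommerfeld effect. They found that the yield tends to a constant, and used s-wave unitarity to obtain its lowest value. They also noted that colour exchange with the bath competes with the Coulomb motion of the pair, and compared two extreme prescriptions for it.

Bound states have since changed this picture [2,3]. The most complete calculations [4,5] include radiative transitions among all levels up to $n=100$. With $x=m_X/T$, the yield freezes out if the effective cross section grows as a power of $x$ smaller than one. Linear growth is called critical, and faster growth super-critical. Ref. [4] finds sub-critical growth for $U(1)$ in a photon bath and for pure $SU(3)$ at fixed coupling. It finds continued depletion for $SU(3)$ with running coupling and for a relic that is both coloured and electrically charged.

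The non-abelian results cannot be extended to arbitrarily large $x$, because the capture cross sections violate unitarity at low velocity [4,6]. Resummations that restore unitarity in a single collision are known [7], and in a model with scalar emission they restore freeze-out [8]. Scattering on bath particles has been studied for low-lying levels [9]. To our knowledge, the large-$x$ behaviour in a gauge plasma has not been determined.

In this paper we determine it. The main result is

$$
\langle\sigma v\rangle_{\rm eff}\le\frac{\mathcal C}{m_XT},\qquad \lim_{m_X/T\to\infty}m_XT\,\langle\sigma v\rangle_{\rm eff}=\mathcal C . \tag{1}
$$

The coefficient is given in general by eq. (12), and explicitly by eqs. (17) and (20). The late-time scaling is therefore exactly critical.

The mechanism is diffusion in binding energy, which goes back to Kramers and, for recombination in gases, to Pitaevskii [10]. Our abelian coefficient is Pitaevskii's rate applied to a relativistic plasma. The opposite limit of strong friction is familiar from monopole annihilation [11]. The kinetic equation comes from quarkonium physics [12], where Blaizot and Escobedo also identified the random force produced by colour exchange. The proof of the bound uses the idea of the Dirichlet principle for non-reversible processes [13]. What is new is eq. (1) for a relic with colour exchange, the non-abelian coefficient, the crossover formula (23), and the resulting yields.

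Section 2 relates the yield to the cross section. Section 3 derives the bound and evaluates it. Section 4 gives the relic density, and Section 5 discusses staus and stops. The longer computations are in Appendices A–C.

## 2 Number density after chemical decoupling

We assume $n_X=n_{\bar X}$ and write $k\equiv\langle\sigma v\rangle_{\rm eff}$. Once inverse annihilations are negligible, $\dot n_X+3Hn_X=-kn_X^2$. During radiation domination, with constant numbers of degrees of freedom $g_S$ and $g_\rho$, the yield $Y_X=n_X/s$ obeys

$$
\frac{d}{d\ln x}\frac1{Y_X}=c_g\,\frac{M_P}{m_X}\;m_XT\,k,\qquad c_g=\frac{2\pi g_S}{15}\sqrt{\frac{10}{g_\rho}}, \tag{2}
$$

where $M_P=2.43\times10^{18}$ GeV. Thus $m_XTk$ measures the depletion per e-fold.

As in [3–5], we follow only $X\bar X$ pairs and take their distribution to be quasi-stationary. This requires $\kappa/(m_XT)\gg H$ for the momentum diffusion coefficients $\kappa$ given below. Since $\kappa\propto T^3$, the condition holds at all temperatures if $m_X$ is far enough below $M_P$.

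## 3 Effective cross section in the plasma

### 3.1 Kinetic equation

A pair with binding energy of order $T$ has size $r\sim\alpha/T$. For $\alpha^3x\gg1$ its motion is classical and slow compared with the correlation times of the bath. It is also small enough for the dipole approximation to hold and for screening to be negligible.

For $X$ in the fundamental representation of $SU(N)$, the pair is a singlet ($s$) or an adjoint ($o$), with weights $g_s=1/N^2$ and $g_o=1-1/N^2$. We allow also for a $U(1)$ charge $e_X$. In units of $T$ the potentials are

$$
U_s=-\beta y,\quad U_o=\delta y,\qquad y=\frac{r_N}{r},\quad r_N=\frac{N\alpha_N}{2T},\qquad \delta=1-\beta=\frac1{N^2}-\frac{2e_X^2\alpha_1}{N\alpha_N}. \tag{3}
$$

We assume $\delta>0$, so that the adjoint channel is repulsive. Let $\mathbf u$ be the relative velocity in units of $v=\sqrt{2/x}$, and define

$$
Z=\sum_cg_ce^{-U_c},\quad P_c=\frac{g_ce^{-U_c}}Z,\quad W=\ln Z-\frac{u^2}2,\quad dw=\frac{e^W\,d^3r\,d^3u}{(2\pi)^{3/2}}. \tag{4}
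$$

Here $WT$ is the binding energy in the colour-averaged potential $-T\ln Z$. We write $\langle F\rangle=\sum_c\int dw\,P_cF_c$.

The bath changes the colour of the pair. One component of the thermal electric field has the spectrum $G(\omega)=\omega^3[1+n_B(\omega)]/3\pi$. The golden rule for the dipole coupling gives

$$
\Gamma_{o\to s}=\frac{4\pi\alpha_N}{2N}r^2G(yT)=\frac{N\alpha_N^3T}{6}\frac{y}{1-e^{-y}}\equiv\Gamma P_s,\qquad \Gamma_{s\to o}=\Gamma P_o . \tag{5}
$$

These are the classical limits of gluonic capture and dissociation. We keep them to all orders.

The bath also makes the relative momentum diffuse, with a positive tensor $\kappa_c(\mathbf r)$ equal to the time integral of the force correlator. In the dipole limit the abelian forces on $X$ and $\bar X$ are equal and opposite. Their contribution is then the known single-particle coefficient [14],

$$
\kappa_1=\frac{8\pi}{9}e_X^2n_f\alpha_1^2T^3\Lambda,\qquad \Lambda=\ln\frac{4T}{m_D}+\frac12-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}. \tag{6}
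$$

Here $n_f$ is the sum of the squared charges of the light Dirac fermions, and $m_D^2=4\pi\alpha_1n_fT^2/3$. The gluonic contribution is computed in Section 3.4.

Write the pair distribution as $n_X^2P_c(1-h_c)\,dw$, so that $h_c$ measures its depletion. The stationary kinetic equation is

$$
vL_ch_c=\Gamma P_{c'}(h_{c'}-h_c)+\frac{v^2}{2T^2}(\nabla_u-\mathbf u)\cdot\kappa_c\nabla_uh_c+\lambda(1-h_c)-\nu h_c, \tag{7}
$$

where $c'\ne c$ and $L_c=\mathbf u\cdot\nabla_r-\nabla U_c\cdot\nabla_u$. The mass enters only through $v$.

The last two terms define the rate in the usual way [10]. The sink $\lambda\ge0$ is positive exactly for $W>W_0$, $r<R$, and removes pairs too deeply bound to return. The rate $\nu\ge0$ is positive exactly for $r>R$, and restores widely separated pairs to the uncorrelated thermal distribution assumed in the Boltzmann equation. We take $W_0>\ln Z(R)$. Then

$$
k=\langle\lambda(1-h)\rangle . \tag{8}
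$$

To make the problem regular, we replace $r$ inside a core $r_0$ by a smooth function that levels off at a value of order $r_0$. We also close space into a periodic box beyond $R$. All coefficients are then smooth and independent of $m_X$, with $\Gamma>0$ and $\kappa_c>0$. The explicit results below do not depend on $\lambda,\nu,r_0,R$ or $W_0$.

The solution $h_c$ is the probability that the time-reversed process ends in the sink, so $0\le h_c\le1$. It is smooth by hypoellipticity. The Maxwell factor in $dw$ removes boundary terms at large $u$.

Eq. (7) is our physical input. It omits recoil and plasma corrections in (5), which are of higher order in the couplings. It also omits photon radiation and direct annihilation. At fixed $T$ these contribute $O(m_X^{-3/2}\ln m_X)$ to $k$, which is subleading to (1).

### 3.2 Upper bound and large-mass limit

Let $\bar L=\sum_cP_cL_c$, which generates motion in the colour-averaged potential. We call a function $f(\mathbf r,\mathbf u)$ admissible if $0\le f\le1$, $\nabla_uf$ is square integrable, and

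$$
\bar Lf=0,\qquad f=1\ \text{ where }\lambda>0,\qquad f=0\ \text{ where }\nu>0 . \tag{9}
$$

The first condition is understood in the sense of distributions. Admissible functions have compact support, since fast trajectories leave the ball $r<R$. Define

$$
K_{ij}=\sum_cP_c\,\kappa_{c,ij}+\frac{2T^2P_sP_o}{\Gamma}\,\partial_iy\,\partial_jy, \tag{10}
$$

$$
Q[f]=\int dw\;\nabla_uf\cdot K\,\nabla_uf, \tag{11}
$$

$$
\mathcal C=\inf_{f\ \rm admissible}Q[f]. \tag{12}
$$

The second term of (10) is the diffusion caused by switching between attraction and repulsion. The number $\mathcal C$ is dimensionless and independent of $m_X$.

We now prove the inequality in (1). Each $L_c$ is antisymmetric with respect to $P_c\,dw$. Multiplying (7) by $h_c$, averaging, and using (8) therefore gives

$$
k=\int dw\,P_sP_o\Gamma\,(h_s-h_o)^2+\frac{v^2}{2T^2}\langle\nabla_uh\cdot\kappa\nabla_uh\rangle+\langle\nu h^2\rangle+\langle\lambda(1-h)^2\rangle . \tag{13}
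$$

Next multiply (7) by an admissible $f$. The colour exchange term cancels in the sum over $c$, while $f\lambda=\lambda$ and $f\nu=0$. From $\bar Lf=0$ and $U_o-U_s=y$ we have

$$
L_sf=P_o\nabla y\cdot\nabla_uf,\qquad L_of=-P_s\nabla y\cdot\nabla_uf .
$$

Integration by parts gives

$$
k=-v\int dw\,P_sP_o\,(\nabla y\cdot\nabla_uf)(h_s-h_o)+\frac{v^2}{2T^2}\langle\nabla_uf\cdot\kappa\nabla_uh\rangle . \tag{14}
$$

Apply the Cauchy–Schwarz inequality to (14). By (13), the factor containing $h$ is at most $k$, so

$$
k^2\le\frac{v^2}{2T^2}\,Q[f]\,k=\frac{Q[f]}{m_XT}\,k . \tag{15}
$$

This proves $k\le\mathcal C/(m_XT)$ for every $v$. No assumption was made about the speed of colour exchange relative to the orbital motion, or about the strength of the sink.

In Appendix A we show that, as $v\to0$, $h$ has an admissible limit and $m_XTk\to\mathcal C$. This completes the proof of (1). In a scale-invariant plasma, with the cutoff lengths measured in units of $1/T$, $\mathcal C$ is also independent of $T$.

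### 3.3 Abelian case

Here there is one channel, with $K=\kappa_1\mathbb 1$ and $W=r_c/r-u^2/2$, where $r_c=e_X^2\alpha_1/T$. As $r_0\to0$, the phase-space volume with binding greater than $W>0$ is $I_0/(3W^{3/2})$, where $I_0=2^{3/2}\pi^3r_c^3$. The integral of $u^2$ over the corresponding energy shell is three times this volume. For a trial function $f=\varphi(W)$,

$$
Q=\frac{\kappa_1I_0}{(2\pi)^{3/2}}\int dW\,W^{-3/2}e^W\varphi'^2 . \tag{16}
$$

The best choice is $\varphi'\propto W^{3/2}e^{-W}$ on $r_c/R<W<W_0$. For $R,W_0\to\infty$ the integral tends to $4/(3\sqrt\pi)$.

No admissible function does better. Let $\psi=\min(W,W_0)^{3/2}$ for $W>0$ and $\psi=0$ otherwise. The virial identity $\bar L(\mathbf r\cdot\mathbf u)=u^2/2-W$ gives

$$
\nabla_u\cdot(\mathbf u\psi)=-3W^{1/2}\bar L(\mathbf r\cdot\mathbf u)\qquad(0<W<W_0).
$$

This integrates to zero against $f$, because $f$ and $W$ are constants of motion. The core changes the integral only by $O(r_0^{1/2})$. The region $W>W_0$ remains, and gives

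$$
-\int d^3r\,d^3u\;\psi\,\mathbf u\cdot\nabla_uf=I_0 .
$$

We also have $\int d^3r\,d^3u\,e^{-W}\psi^2u^2\le\frac34\sqrt\pi\,I_0$. The Cauchy–Schwarz inequality then bounds $Q[f]$ from below by the value found from (16). Hence

$$
\boxed{\;\mathcal C_{\rm ab}=\frac{4\pi}{3}\kappa_1r_c^3=\frac{32\pi^2}{27}\,e_X^8\,n_f\,\alpha_1^5\,\Lambda\;} \tag{17}
$$

For comparison, take $e_X=1$. The Kramers formula for radiative capture into all levels, eq. (4) of [4], has the leading-logarithmic thermal average

$$
k_{\rm rad}\simeq\frac{128\sqrt\pi}{3\sqrt3}\,\frac{\alpha_1^3\sqrt x}{m_X^2}\ln(\alpha_1\sqrt x),\qquad\text{so}\qquad \frac{k}{k_{\rm rad}}\simeq0.27\,\frac{n_f\Lambda\,\alpha_1^2\sqrt x}{\ln(\alpha_1\sqrt x)} . \tag{18}
$$

Collisions therefore exceed the full radiative sum by a factor that grows without bound. For $\alpha_1=0.1$ and $n_f=1$ the two are equal at $x\approx3\times10^6$.

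### 3.4 Non-abelian case

By (5), the colour exchange term in (10) is $\kappa_N\,q(y)\,\hat r_i\hat r_j$, with

$$
\kappa_N=\frac{48T^3}{N^3\alpha_N^5},\qquad q=P_s^2P_o\,y^3(1-e^{-y}).
$$

It dominates at $y\sim1$, but falls as $e^{-y}$ for tight pairs. The last stage of capture must proceed within the singlet channel, so we need $\kappa_s$ at large $y$.

In addition to (6), a singlet feels the gluon field through its polarisability [15]. Second-order perturbation theory gives the energy shift $-(4\pi/N^2)\,r\,(\mathbf r\cdot\mathbf E^a)^2$. The radial and transverse forces are $(12\pi/N^2)r^2E_r^aE_r^a$ and $(8\pi/N^2)r^2E_r^aE_\perp^a$. Their correlators follow from Wick's theorem and

$$
\int\frac{d\omega}{2\pi}G(\omega)G(-\omega)=\frac{720\,\zeta(6)}{9\pi^3}T^7=\frac{16\pi^3}{189}T^7 .
$$

For $y\gg1$ we obtain

$$
\kappa_s=\kappa_1\mathbb 1+\frac{32\pi^5}{21}(N^2-1)\frac{\alpha_N^4T^3}{y^4}\Big[\hat r\hat r+\frac29(\mathbb 1-\hat r\hat r)\Big]. \tag{19}
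$$

The second term describes singlet-to-singlet transitions, which are absent from the pure $SU(N)$ networks of [4,5]. The adjoint coefficient $\kappa_o$, of order $\alpha_N^2T^3$ up to a logarithm, drops out at leading order.

Weighted with the equilibrium population, the effect of colour exchange decreases with depth as $e^{-\delta y}$, while that of $\kappa_s$ increases as $e^{\beta y}$. The rate is set by the bottleneck $y_*$ where they meet. In Appendix B we derive matching upper and lower bounds on (12), with the result

$$
\boxed{\;\mathcal C_{\rm nab}\simeq\frac{24\sin\pi\delta}{\sqrt{1-\delta}}\;\frac{N^2-1}{N^2}\;\frac{e^{-\delta y_*}}{\alpha_N^2\,y_*}\;} \tag{20}
$$

Here $y_*$ is the large root of

$$
e^{-y_*}=\frac{\sqrt\pi\,N^3\alpha_N^5}{48(N^2-1)}\,\frac{\kappa_1}{T^3}\,y_*^{-3/2}+\frac{N^3\alpha_N^9}{576}\Big(\frac{\pi}{y_*}\Big)^{11/2}. \tag{21}
$$

The ratio of the two sides of (20) tends to one in the weak-coupling limit $y_*\to\infty$. This holds at fixed $N$, $\delta$ and $R/r_N$, for any $W_0\ge2y_*$ and sufficiently small $r_0$.

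For an electrically neutral relic the dependence on the coupling is non-analytic:

$$
\mathcal C_{\rm nab}\propto\alpha_N^{-2+9/N^2}\,\big[\ln(1/\alpha_N)\big]^{-1-11/(2N^2)} .
$$

### 3.5 Finite rate of colour exchange

A pair crosses one unit of $y$ near the bottleneck in a time $t_*=r_N/(y_*^2v)$. The competition between colour exchange and orbital motion is therefore measured by

$$
\gamma=\Gamma_{o\to s}(y_*)\,t_*=\frac{N^2\alpha_N^4}{12\,y_*}\sqrt{\frac x2}. \tag{22}
$$

At fixed $\gamma$ and leading order in $1/y_*$, eq. (7) reduces to a one-dimensional problem. We solve it exactly in Appendix C and find

$$
k\simeq\frac{\mathcal C_{\rm nab}}{m_XT}\exp\left[\int_{-\infty}^{\infty}\frac{d\omega\;\sin\pi\delta}{\cosh2\pi\omega-\cos\pi\delta}\,\ln\Theta(\omega)\right], \tag{23}
$$

$$
\Theta(\omega)=\int_0^\infty dt\;t\,\exp\Big[-t-\frac{\omega^2+\delta^2/4}{2\beta\gamma^2}\,t^2\Big]. \tag{24}
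$$

The form resembles the Mel'nikov–Meshkov formula for barrier crossing [16]. The reduction is a leading-order asymptotic expansion, for which we do not give an error bound. Eqs. (1), (17) and (20) do not rely on it.

Since $\Theta\le1$, eq. (23) respects the bound, and it attains the bound as $\gamma\to\infty$. For small $\gamma$ we have $\Theta\propto\gamma^2$, and the kernel in (23) integrates to $\beta$. This gives $k\propto x^{2-\delta}$. Super-critical growth is thus an intermediate stage. It ends at $\gamma\sim\delta$, that is at

$$
x_c\sim2\Big(\frac{12\,\delta\,y_*}{N^2\alpha_N^4}\Big)^2 . \tag{25}
$$

## 4 Results for the relic density

Let $x_1$ be a point beyond which eq. (7) describes the depletion. Eqs. (1) and (2) give a lower bound on the yield,

$$
Y_X(x)\ge\left[\frac1{Y_X(x_1)}+c_g\frac{M_P}{m_X}\int_{x_1}^x\frac{dx'}{x'}\,\mathcal C\right]^{-1}. \tag{26}
$$

At fixed coupling the ratio of the two sides tends to one as $x\to\infty$, and the memory of chemical decoupling is lost. For $g_S=g_\rho=100$, the values used in [1],

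$$
Y_{X+\bar X}(x)\simeq\frac{6.2\times10^{-17}}{\mathcal C\,\ln(x/x_1)}\left(\frac{m_X}{1\ \rm TeV}\right). \tag{27}
$$

This replaces both a constant asymptotic yield and a power-law decrease. It holds for $U(1)$ with light fermions, and for $SU(N)$ with or without an electric charge.

The s-wave unitarity yield of [1] for three colours is $2\times10^{-17}(m_X/{\rm TeV})$. Eq. (27) falls below it once $\mathcal C\ln(x/x_1)\gtrsim3$. There is no conflict with unitarity, because the number of contributing partial waves grows as $\sqrt x$.

With running couplings, $\mathcal C$ is evaluated at each temperature in (26). For $U(1)$ with massless fermions, $d\alpha_1/d\ln T=2n_f\alpha_1^2/3\pi$, and the integral converges:

$$
\int_{x_1}^\infty\frac{dx}{x}\,\mathcal C_{\rm ab}=\frac{4\pi^3}{9}\,e_X^8\,\Big[\alpha_1^4\Big(\Lambda+\frac18\Big)\Big]_{x_1}. \tag{28}
$$

The abelian relic then freezes out only through the running, after $O(1/n_f\alpha_1)$ e-folds. The whole radiative contribution, obtained by integrating (18) from $x\sim\alpha_1^{-2}$, is also of order $\alpha_1^4$. If the plasma persists that long, collisions are a leading-order part of the bound-state effect.

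For $SU(N)$, running changes $\mathcal C$ only through the logarithmic dependence of the couplings on $T$. It cannot restore a super-critical power while the theory remains weakly coupled.

## 5 Application to staus and stops

### 5.1 Stau

The plasma contains relativistic charged particles only for $T\gtrsim m_e$. For a 1 TeV stau at $T=1$ MeV, the ratio (18) is about 2%. Collisional capture is therefore a small correction for a weak-scale stau, and it does not alter the nucleosynthesis conclusions of [1]. The abelian result matters for hidden sectors with a larger coupling or lighter fermions.

### 5.2 Stop

As an illustration we take $N=3$, $e_X=2/3$, $n_f=20/3$, $\alpha_1=1/128$ and a fixed $\alpha_3=0.15$. Eqs. (3), (20), (21) and (25) give

$$
\delta\approx0.096,\qquad y_*\approx23.5,\qquad \mathcal C_{\rm nab}\approx1.3,\qquad x_c\sim10^8 .
$$

We expect relative corrections of order $1/(\delta y_*)\approx0.4$, so these numbers indicate only the size of the effect. The value of $x_c$ is also very sensitive to the coupling.

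Only a very heavy stop reaches the critical regime before confinement. Our result thus does not contradict the numerical results of [4,5] at smaller $x$, but it determines how their growth ends. It also limits the depletion in the deconfined plasma. The weakest exotic-nuclei bound quoted in [1] is $Y\lesssim10^{-25}$. Reaching it by this mechanism would require $\int\mathcal C\,d\ln x\gtrsim6\times10^8\,(m_X/{\rm TeV})$, far beyond what is available.

## 6 Conclusions

Within the semiclassical kinetic equation, we have proved that the effective cross section of a charged relic is bounded by $\mathcal C/(m_XT)$ and approaches this value at late times. Collisions raise the abelian rate to critical scaling, and gluon scattering on singlets does the same for pure $SU(N)$. Rapid colour exchange prevents any faster growth from continuing. The coefficients are given by (17) and (20), and the fixed-coupling yield by (27).

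We have not included bound states of two particles $XX$, or annihilation after confinement [17]. We count a pair as removed once it is irreversibly bound. For an electrically neutral relic the subsequent cascade may be slow, and its timing would have to be computed before applying nucleosynthesis bounds.

## Appendix A: The large-mass limit

Let $v\to0$ with all coefficients of (7) fixed. By (15), each term of (13) is $O(v^2)$. The functions

$$
h_c,\qquad \nabla_uh_c,\qquad d=\frac{h_s-h_o}{v},\qquad \frac{\sqrt\lambda\,(1-h_c)}v,\qquad \frac{\sqrt\nu\,h_c}v
$$

are therefore bounded in $L^2(dw)$. Choose a sequence along which $m_XTk$ tends to its lower limit and all these functions converge weakly. Then $h_s$ and $h_o$ have the same limit $f$. It satisfies $0\le f\le1$, with $f=1$ where $\lambda>0$ and $f=0$ where $\nu>0$. Call the limit of $d$ by $d_0$.

Multiply (7) by $P_c/v$ and sum over $c$. In the limit we obtain, as distributions,

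$$
\bar Lf=\eta,\qquad \eta=\lim\frac1v\sum_cP_c\big[\lambda(1-h_c)-\nu h_c\big]\in L^2 .
$$

By construction $\eta$ vanishes outside the open set $\{\lambda+\nu>0\}$. On that set $f$ is locally constant, so $\eta=\bar Lf$ vanishes there too. Hence $f$ is admissible.

Now subtract the two equations (7) and divide by $v$. Since $L_s-L_o=\nabla y\cdot\nabla_u$, the limit is

$$
\nabla y\cdot\nabla_uf=-(\Gamma+\lambda+\nu)\,d_0 .
$$

Where $\lambda+\nu>0$ the left side vanishes. Thus $d_0=-\nabla y\cdot\nabla_uf/\Gamma$ everywhere.

Finally, drop the last two terms of (13) and use weak lower semicontinuity of the first two:

$$
\liminf m_XTk\ge2T^2\!\int dw\,P_sP_o\Gamma\,d_0^2+\langle\nabla_uf\cdot\kappa\nabla_uf\rangle=Q[f]\ge\mathcal C .
$$

Together with (15), this proves (1) and shows that the infimum (12) is attained. For one channel the proof is the same without $d$.

## Appendix B: The $SU(N)$ coefficient

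### B.1 Reduction to orbits

We measure lengths in units of $r_N$ and $K$ in units of $\kappa_N$. Then $Q=(6/\alpha_N^2)\,\mathcal G$, since $\kappa_Nr_N^3=6/\alpha_N^2$. The radial component of (19) is $\varepsilon_0+\varepsilon_4y^{-4}$, where

$$
\varepsilon_0=\frac{N^3\alpha_N^5\kappa_1}{48T^3},\qquad \varepsilon_4=\frac{2\pi^5}{63}N^3(N^2-1)\alpha_N^9 .
$$

The transverse component lies between $2/9$ and $1$ times the radial one.

By convexity we may average $f$ over rotations. It is then a function of the orbit, labelled by $W$ and $\ell=|\mathbf r\times\mathbf u|$, and

$$
\mathcal G=4\sqrt{2\pi}\int\ell\,d\ell\,dW\,e^W\!\int\frac{dr}{|u_r|}\Big[K_\parallel u_r^2f_W^2+K_\perp\Big(rf_\ell-\frac\ell rf_W\Big)^2\Big], \tag{29}
$$

with $u_r^2=2(\ln Z-W)-\ell^2y^2$.

The first two derivatives of $\ln Z-\ell^2y^2/2$ with respect to $y$ are $P_s-\delta-\ell^2y$ and $P_sP_o-\ell^2$. For $\ell^2<g_sg_o$ this function therefore rises from zero to a single maximum. Outside the core there is then one orbit for each allowed $W>0$. Orbits with small $W$ extend beyond $R$, so $f=0$ on them.

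Introduce

$$
z=\ell y_*,\qquad \xi=\frac{W+2\ln N+z^2/2}{\beta}.
$$

At large $y$ we have $\ln Z=\beta y-2\ln N+O(e^{-y})$ and $q\simeq(N^2-1)y^3e^{-y}$. Fix $S>0$ and consider the window

$$
|\xi-y_*|\le S,\qquad z^2/2\le t\equiv y_*^{1/4}.
$$

Uniformly in this window, the outer turning point is at $y=\xi+o(1)$, and

$$
\int dr\,|u_r|\,q\simeq(N^2-1)\sqrt{\frac{\pi\beta}2}\;y_*e^{-\xi},\qquad \int dr\,|u_r|\,y^{-j}\simeq\sqrt{2\beta}\;b_j\,y_*^{-j-1/2}.
$$

Here $b_j=\int_0^1d\rho\,\rho^{j-1/2}(1-\rho)^{1/2}$, so $b_0=\pi/2$ and $b_4=7\pi/256$. Up to a factor $1+o(1)$, the radial term of (29) in the window is

$$
\int z\,dz\,e^{-z^2/2}\int d\xi\,\big(Ae^{-\delta\xi}+Be^{\beta\xi}\big)f_\xi^2, \tag{30}
$$

$$
A=\frac{4\pi g_o}{\sqrt\beta\,y_*},\qquad B=\frac{8\sqrt\pi}{\sqrt\beta\,N^2}\sum_{j=0,4}b_j\varepsilon_j\,y_*^{-j-5/2}.
$$

Eq. (21) is the condition $B=Ae^{-y_*}$. It implies

$$
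\mathcal G_0\equiv\left[\int_{-\infty}^\infty\frac{d\xi}{Ae^{-\delta\xi}+Be^{\beta\xi}}\right]^{-1}=\frac{\sin\pi\delta}{\pi}\,Ae^{-\delta y_*}. \tag{31}
$$

To obtain (20) we must show that $\min\mathcal G/\mathcal G_0\to1$.

### B.2 Upper bound

Let $\varphi$ rise from 0 to 1 on $|\xi-y_*|\le S$, with $\varphi'\propto(Ae^{-\delta\xi}+Be^{\beta\xi})^{-1}$. Take $f=\varphi(\xi)$, replacing $z^2/2$ by $\min(z^2/2,t)$ in the definition of $\xi$. This function is admissible for large $y_*$.

For $z^2/2\le t$, the radial term gives (31) with the integral restricted to the window. The transverse derivative is $z(y_*/y-y/y_*)\varphi'/\beta$. The orbits are Kepler ellipses up to exponentially small terms, so

$$
\int\frac{dr}{|u_r|}=O(y_*^{-3/2}),\qquad \int\frac{dr}{|u_r|}\frac{\ell^2}{r^2}\simeq\pi\ell .
$$

The transverse singlet term is thus smaller than the radial one by $O(z^2/y_*+z/\sqrt{y_*})=o(1)$. The term $P_o\kappa_o$ lacks the factor $y^3$ of $q$, and is negligible as well.

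For $z^2/2>t$, the gradient is supported on $W=\beta y_*-t+O(1)$. On this set $u^2/2\ge t\,y^2/y_*^2$, which implies $y\ge y_*-O(1)$. Both the singlet and the colour exchange terms are then at most $e^{-t}\mathcal G_0$ times a power of $y_*$, and so are negligible.

Taking $y_*\to\infty$ and then $S\to\infty$ gives $\limsup\,(\min\mathcal G/\mathcal G_0)\le1$.

### B.3 Lower bound

Let $f$ be a minimiser. Restrict attention to $1/z_0\le z\le z_0$, with $z_0$ fixed, and put $W_1=2y_*$. For small $r_0$, all orbits used below avoid the core.

We first show that $f$ is close to 1 at $W_1$. Follow the curves $\ell=2z/W$ from $W_1$ to $W_0$, where $f=1$. On each of these orbits keep the radii between one half and three quarters of the outer turning radius. There $u_r^2$ is of order $W$, $r$ is of order $1/W$, and $\ell/r$ is bounded. The inner integral of (29) is therefore at least a constant times

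$$
(\varepsilon_0+\varepsilon_4)\,W^{-p}\,(f_W^2+f_\ell^2)
$$

for some fixed $p$. The Cauchy–Schwarz inequality along the curves gives, for some fixed $p'$,

$$
\int_{1/z_0}^{z_0}dz\,\big|1-f(W_1,z/y_*)\big|^2\le{\rm const}\times\frac{W_1^{p'}e^{-W_1}}{\varepsilon_0+\varepsilon_4}\,\mathcal G . \tag{32}
$$

By (21), $\varepsilon_0+\varepsilon_4\ge e^{-y_*}$ for large $y_*$, and $\mathcal G$ is bounded by Section B.2. The right side of (32) tends to zero.

Now keep only the radial term of (29) on $0<W<W_1$. At fixed $z$ it is at least $f(W_1,z/y_*)^2$ divided by the integral of the inverse weight. Inside the window the weight is given by (30). Outside it the turning point is still $\xi+O(1)$. The weight is then at least a constant times $(1+\xi)y_*^{-2}e^{-\delta\xi}$ below the window, and at least a constant times $Be^{\beta\xi}$ above it. These two ranges add only $O(e^{-\delta S}+e^{-\beta S})/\mathcal G_0$ to the integral of the inverse weight.

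Using (32), and taking $y_*\to\infty$ and then $S\to\infty$, we find

$$
\liminf\frac{\min\mathcal G}{\mathcal G_0}\ge\int_{1/z_0}^{z_0}z\,dz\,e^{-z^2/2}.
$$

The right side tends to 1 as $z_0\to\infty$. This proves (20).

## Appendix C: The crossover

### C.1 Reduced problem

At fixed $\gamma$ and large $y_*$, both the excitation probability and the diffusion per singlet orbit are of order $e^{-y_*}$, up to powers of $y_*$. We can therefore average over singlet orbits. Colour exchange conserves $\ell$, and diffusion in $z$ is subleading as in Section B.2. Only $\xi$ evolves.

Excitations occur near the outer turning point, where the forces are constant up to $O(1/y_*)$. In units of $t_*$, the radial acceleration is $-\beta$ for a singlet and $+\delta$ for an adjoint, and $\xi=y-u_r^2/2\beta$. An adjoint interval of length $\tau$ changes $\xi$ by

$$
\Delta=-\frac{u_r\tau+\delta\tau^2/2}{\beta}.
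$$

The time $\tau$ has density $\gamma e^{-\gamma\tau}$. The equilibrium excitation rate is proportional to $e^{-\delta y-u_r^2/2}=e^{-\delta\xi}e^{-u_r^2/2\beta}$. Thus $u_r$ is Gaussian with variance $\beta$, and at fixed $\tau$

$$
\overline{e^{a\Delta}}=\exp\big[\tau^2a(a-\delta)/2\beta\big]. \tag{33}
$$

The averaged process obeys detailed balance, so its flux is the minimum of its Dirichlet form. Per unit of $z\,dz\,e^{-z^2/2}$, the jumps contribute

$$
\frac{4\pi r_N^3}{y_*^4}\,g_o\Gamma_{o\to s}\sqrt\beta\;\frac12\int d\xi\,e^{-\delta\xi}\,\overline{[\varphi(\xi+\Delta)-\varphi(\xi)]^2}.
$$

Fourier transform $e^{-\delta\xi/2}\varphi$. By (33), and after averaging over $\tau$, the multiplier is

$$
\frac12\,\overline{\big|e^{(\delta/2+i\omega)\Delta}-1\big|^2}=\frac{\omega^2+\delta^2/4}{\beta\gamma^2}\,\Theta(\omega).
$$

Set $s=\xi-y_*$ and $\psi=e^{-\delta s/2}\varphi'$. Adding the singlet term of (30), we obtain

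$$
m_XTk\simeq\frac{6}{\alpha_N^2}Ae^{-\delta y_*}\min_\psi\int ds\;\psi\,\big[\Theta(-i\partial_s)+e^s\big]\psi,\qquad \int ds\,e^{\delta s/2}\psi=1. \tag{34}
$$

For $\Theta=1$ this reproduces (20), which is an independent check of the constant $A$.

### C.2 Solution

For $0<{\rm Im}\,\zeta<1$ define

$$
\ln F(\zeta)=\frac i2\int d\omega\,\ln\Theta(\omega)\,\big[\coth\pi(\omega-\zeta)-\tanh\pi\omega\big].
$$

The function $F$ is analytic and polynomially bounded. By the Plemelj formula its boundary values obey $F(\omega+i)=\Theta(\omega)F(\omega)$. Let

$$
\psi(s)=\int\frac{d\omega}{2\pi}\,e^{i\omega s}\,\frac{\pi F(\omega)}{\sin\pi(\delta/2-i\omega)} .
$$

Shifting the contour upwards by $i$ crosses one pole, at $\omega=i-i\delta/2$, and gives

$$
\big[\Theta(-i\partial_s)+e^s\big]\psi=F(i-i\delta/2)\,e^{\delta s/2}.
$$

This is the Euler–Lagrange equation of the convex problem (34). The normalisation is $\int ds\,e^{\delta s/2}\psi=\pi F(i\delta/2)/\sin\pi\delta$. The minimum is therefore

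$$
\frac{\sin\pi\delta}{\pi}\,\frac{F(i-i\delta/2)}{F(i\delta/2)} .
$$

Eq. (23) follows from the identity

$$
\coth\pi(\omega+i\delta/2)-\coth\pi(\omega-i\delta/2)=\frac{-2i\sin\pi\delta}{\cosh2\pi\omega-\cos\pi\delta}.
$$
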